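\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\u{\mathbf u}
\def\v{\mathbf v}
\def\n{\mathbf n}
\def\F{\mathcal F}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{On convergence of solutions of the steady Navier--Stokes system in $2D$
exterior domains without the finite Dirichlet integral condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider smooth steady Navier--Stokes flows in a plane exterior domain whose
pressure has a limit at infinity and whose vorticity $\omega$ tends to zero. We prove
that the velocity converges uniformly at infinity if and only if the area of
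$\{|\omega|>s\}$ is $o(s^{-3})$ as $s\to0$. In particular, it suffices that
$\omega\in L^3$, or that the Dirichlet integral up to radius $R$ be $o(\sqrt R)$.
This contains the theorem of Korobkov, Pileckas and Russo on $D$-solutions. For
bounded flows with $\omega\in L^q$, $q<3$, and flux greater than $-2\pi\nu$, we show,
assuming nothing about the pressure, that convergence can fail only through a sequence
of eddies going to infinity. The bound on the flux is sharp.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is an exterior domain, and $R_0$ is so large that the
closure of $\Omega_0=\{|z|>R_0\}$ lies in $\Omega$. We study smooth solutions of
\begin{equation}\label{NS}
\nu\Delta\u-(\u\cdot\nabla)\u-\nabla p=\mathbf 0,\qquad \dv\u=0\qquad\text{in }\Omega .
\end{equation}
We write $r=|z|$, $\omega=\partial_2u_1-\partial_1u_2$ for the vorticity, and
$\F=\int_{|z|=R_0}\u\cdot\mathbf e_r\,dl$ for the flux. Most of the theory, since
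Leray \cite{L}, concerns \emph{$D$-solutions}, which are defined by
\begin{equation}\label{D}
\int_{\Omega_0}|\nabla\u|^2<\infty .
\end{equation}

Gilbarg and Weinberger \cite{GW} proved that every $D$-solution satisfies, for some
constant $p_0$,
\begin{equation}\label{GW}
p(z)\to p_0,\qquad \omega(z)\to0\qquad\text{uniformly as }|z|\to\infty .
\end{equation}
They also showed that its velocity, if bounded, converges in the mean on large
circles. Under the no-slip condition, Amick \cite{A} proved that $\u$ is bounded and
that $|\u|$ has a uniform limit. Korobkov, Pileckas and Russo obtained boundedness
without any boundary condition \cite{KPR1}, and then settled the question of
convergence.

\begin{thm}[\cite{KPR2}]\label{T1}
The velocity of every $D$-solution of \eqref{NS} has a uniform limit at infinity.
\end{thm}

Quantitative estimates for the variation of the mean velocity were found later in
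\cite{GKR,KR,KZ}. Their right-hand sides involve the Dirichlet integral. Outside the
class \eqref{D}, Kozono, Terasawa and Wakasugi \cite{KTW} proved that
$\omega=o(r^{-1/q-1/q^2})$ if $\nabla\u\in L^q(\Omega_0)$, $2<q<\infty$. However,
Theorem~\ref{T1} fails in each of these classes. Indeed, Hamel's flow \cite{H}
\begin{equation}\label{Ham}
\u=-\frac\nu r\,\mathbf e_r+\mathbf e_\theta,\qquad p=\log r-\frac{\nu^2}{2r^2}
\end{equation}
has $|\nabla\u|\le C/r$, and its velocity has no limit.

We determine exactly what must be added to \eqref{GW} for the velocity to converge.
Put
$$\mu(s)=\meas\{z\in\Omega_0:|\omega(z)|>s\}.$$
Our main result is the following.

\begin{thm}\label{T2}
Let $(\u,p)$ be a smooth solution of \eqref{NS} satisfying \eqref{GW}. Then $\u$
converges uniformly to a constant vector as $|z|\to\infty$ if and only if
\begin{equation}\label{M}
\mu(s)=o(s^{-3})\qquad\text{as }s\to0 .
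\end{equation}
\end{thm}

There is no assumption on the growth of $\u$, on the flux, or on the boundary values.
By interior estimates, convergence of $\u$ implies $\omega\to0$. Hence \eqref{GW} and
\eqref{M} characterize, among \emph{all} smooth solutions, those for which $(\u,p)$
has a uniform limit. A $D$-solution has $\mu(s)=O(s^{-2})$, so Theorem~\ref{T1} is a
special case. It is not used in the proof.

\begin{cor}\label{C1}
Let $(\u,p)$ be a smooth solution of \eqref{NS} whose pressure has a uniform limit at
infinity. Then so does $\u$, provided that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\nabla\u\in L^q(\Omega_0)$ for some $q\in[2,3]$;
\item[\rm(ii)] $\omega\to0$ uniformly and $\int_{R_0<|z|<R}\omega^2=o(\sqrt R)$ as
$R\to\infty$.
\end{itemize}
\end{cor}

By \eqref{Ham}, the hypothesis on the pressure cannot simply be dropped. The next
theorem describes what can happen without it.

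\begin{thm}\label{T3}
Let $(\u,p)$ be a smooth solution of \eqref{NS} with $\u\in L^\infty(\Omega_0)$,
$\omega\in L^q(\Omega_0)$ for some $q\in[1,3)$, and $\F>-2\pi\nu$. Then one of the
following holds:
\begin{itemize}
\item[\rm(a)] both $\u$ and $p$ have uniform limits at infinity;
\item[\rm(b)] neither has, and there are Jordan domains $E_k$, bounded by closed
streamlines, with $\operatorname{dist}(0,E_k)\to\infty$ and
$\inf_k\int_{E_k}\omega^2>0$.
\end{itemize}
In particular, {\rm(a)} holds if $\u$ has no zeros outside some disk.
\end{thm}

The flow \eqref{Ham} has no closed streamlines and has $\F=-2\pi\nu$, so the bound on
the flux is sharp.

We leave two questions open. Every solution with $\u$ bounded and $\omega\to0$
satisfies $\mu(s)=O(s^{-3})$; see \eqref{I-bd} and \eqref{nec}. Formally, this is the
order produced by a laminar mixing layer. We do not know whether a solution of
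\eqref{NS}, \eqref{GW} can have this order, that is, whether \eqref{M} follows from
\eqref{GW}. Nor do we know whether alternative (b) occurs.

From \cite{A} we take the function $\gamma=p+\frac12|\u|^2-\psi\omega$, where $\psi$
is the stream function, and the study of the zero set of $\omega$. From \cite{KPR2} we
take the division into two cases, identity \eqref{I-flux}, and the idea of defining
$\psi$ only where $\omega\ne0$. The estimates which in those papers rest on \eqref{D}
are replaced by three steps. Lemma~\ref{eddy}, a weak form of the Prandtl--Batchelor
principle \cite{B}, shows that $\psi\omega$ is small outside eddies.
Lemma~\ref{noeddy} shows that it is small in the eddies too, if the pressure
converges. Lemma~\ref{mix} shows that oscillation of $\gamma$ at infinity would force
a mixing layer, which violates \eqref{M}.

\section{Notations and preliminaries}

Replacing $(\u,p)$ by $(\u/\nu,p/\nu^2)$, we take $\nu=1$. We write $B(z,\rho)$ for an
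open disk, $B_R=B(0,R)$, $S_R=\partial B_R$, $A_R=\{R\le r\le2R\}$ and
$A_R'=\{R/2<r<3R\}$. All sets defined by inequalities are subsets of
$\overline\Omega_0$, and all limits at infinity are uniform. Positive constants $C,c$
may depend on the solution. If $\u$ is bounded, $U=\sup_{\Omega_0}|\u|$.

Put $\nabla^\perp=(\partial_2,-\partial_1)$, $L=\Delta-\u\cdot\nabla$ and
$\Phi=p+\frac12|\u|^2$. Locally $\u=\nabla^\perp\psi$, $\Delta\psi=\omega$, and
\eqref{NS} gives
\begin{equation}\label{id}
\nabla\Phi=\omega\nabla\psi+\nabla^\perp\omega,\qquad
L\omega=0,\qquad L\psi=\omega,\qquad L\Phi=\omega^2 .
\end{equation}
Reflection in a line changes the signs of $\omega$ and $\psi$ and preserves $\F$. We
therefore often treat only positive values of $\omega$.

From now on we assume that $\omega\to0$. If $\omega\equiv0$, then $\Phi$ is constant
and $u_1-iu_2$ is holomorphic, so our results follow from the removable singularity
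theorem. Thus let $\omega\not\equiv0$. Smooth solutions are real-analytic, so $\omega$
is not constant on any open set. We call $s$ \emph{regular} if it is a regular value
both of $\omega$ and of $\omega|_{S_{R_0}}$. Almost every $s$ is regular.

\begin{lem}\label{level}
If $s>0$ is regular and $f$ is smooth near $\{\omega\ge s\}$, then
\begin{equation}\label{lev}
\begin{split}
\int_{\{\omega=s\}}f|\nabla\omega|\,dl
={}&\int_{\{\omega>s\}}(\omega-s)(\Delta f+\u\cdot\nabla f)\\
&+\int_{S_{R_0}\cap\{\omega>s\}}
\bigl[(\omega-s)(\partial_rf+fu_r)-f\partial_r\omega\bigr]\,dl .
\end{split}
\end{equation}
Moreover, for every $s>0$,
\begin{equation}\label{ens}
\int_{\{|\omega|<s\}}|\nabla\omega|^2\le Cs,\qquad
\int_{\{\omega=0\}}|\nabla\omega|\,dl<\infty .
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{lev} is Green's formula for $fL(\omega-s)=0$ on the bounded set
$\{\omega>s\}$. With $f=1$ it gives $\int_{\{\omega=s\}}|\nabla\omega|\,dl\le C$, and
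likewise for negative levels. The coarea formula yields the first bound in
\eqref{ens}. For the second, let $s\to0$ and apply the implicit function theorem near
compact subsets of $\{\omega=0,\ \nabla\omega\ne0\}$.
\end{proof}

The following pointwise estimates are proved in the Appendix.

\begin{lem}\label{point}
Let $\u$ and $\Phi$ be bounded. Then
\begin{equation}\label{pt1}
|\omega|+|\nabla\omega|+|\nabla\Phi|\le Cr^{-1/2},\qquad |\nabla\u|\le Cr^{-1/4}.
\end{equation}
If, in addition, $r=|z|$ is large and $\omega$ has no zeros in $B(z,r^{1/4})$, then
\begin{equation}\label{pt2}
|\nabla\omega(z)|\le Cr^{-1/32}\bigl(|\omega(z)|+r^{-3}\bigr).
\end{equation}
\end{lem}

For $D$-solutions, convergence of $|\u|$ implies convergence of $\u$ \cite{KPR2}. We
need a version without \eqref{D}. Its proof uses the equation for the direction of
the flow; compare \cite{GW,GKR} and, for ideal fluids, \cite{HN}.

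\begin{lem}\label{crit}
If $\u$ is bounded and $\Phi$ has a finite limit $\Phi_\infty$ at infinity, then $\u$
and $p$ have limits at infinity.
\end{lem}

\begin{proof}
Let $P=\Phi_\infty-p=\frac12|\u|^2+o(1)$. If $\limsup P=0$, then $\u\to0$ and
$p\to\Phi_\infty$. Otherwise fix $0<\kappa<\limsup P$ and put $h=(P-\kappa)_+$. We work
at large $r$, where $|\u|^2\ge\kappa$ on $\{h>0\}$. If $\vartheta$ is a local branch of
the argument of $\u$, then
$$V:=-\nabla^\perp\vartheta=\frac{(\u\cdot\nabla)\u}{|\u|^2}
=\frac{\nabla P+\nabla^\perp\omega}{|\u|^2}.$$
Hence $\dv V=0$, and on $\{h>0\}$
\begin{equation}\label{V}
V\cdot\nabla h\ge c|\nabla h|^2-C|\nabla\omega|^2,\qquad
|V|\le C(|\nabla h|+|\nabla\omega|).
\end{equation}
Test $\dv V=0$ with $h\eta^2$, where the cutoffs $\eta$ exhaust a neighbourhood of
infinity and have bounded Dirichlet integrals. Since $h$ is bounded and
$\nabla\omega\in L^2$, we get
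$$E(R):=\int_{r>R}\bigl(|\nabla h|^2+|\nabla\omega|^2\bigr)<\infty .$$

Put $e(R)=E(R)-E(2R)$. For some $\rho\in(R,2R)$,
$$\osc_{S_\rho}h+\int_{S_\rho\cap\{h>0\}}|V|\,dl\le C\sqrt{e(R)}.$$
We claim that $|\int_{S_\rho}hV\cdot\mathbf e_r\,dl|\le Ce(R)$ for large $R$. This is
clear if $h$ vanishes somewhere on $S_\rho$. If it does not, the flux of $V$ through
$S_\rho$ is small and belongs to $2\pi\mathbb Z$. It is therefore zero, and we may
subtract a constant from $h$, which proves the claim.

Integrate $\dv(hV)=V\cdot\nabla h$ between two such circles and send the outer one to
infinity. By \eqref{V}, \eqref{ens} and \eqref{pt1},
$$E(2R)\le C\bigl(E(R)-E(2R)\bigr)+CR^{-1/2}.$$
The usual hole-filling iteration gives $E(R)\le CR^{-2\alpha}$ for some
$\alpha\in(0,1)$.

A function $f$ with bounded gradient and $\int_{r>R}|\nabla f|^2\le CR^{-2\alpha}$ has
a limit at infinity. Indeed, by Poincar\'e's inequality its means over dyadic annuli
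converge. Comparing means over the disks $B(z,2^{-j}|z|)$, down to radius $1/|z|$,
shows that $f(z)$ differs from the mean over $A_{|z|}$ by $O(|z|^{-\alpha}\log|z|)$.

Thus $h$ has a limit, which is positive by the choice of $\kappa$. So $p$ converges
and $|\u|$ has a positive limit. The flux of $V$ vanishes, so $\vartheta$ is
single-valued near infinity. By \eqref{V} and \eqref{pt1}, the preceding paragraph
applies to $f=\vartheta$.
\end{proof}

\section{Proof of the main Theorem \ref{T2}}

We normalize $p_0=0$ and put $Z=\{\omega=0\}$. There are two cases.

\medskip
{\bf Case I.} \textsf{The set $Z$ is bounded.}

{\bf Case II.} \textsf{The set $Z$ is unbounded.}
\medskip

In Case I we show that \eqref{GW} and \eqref{M} force $\u\to0$. In Case II we show
that they force $\Phi$ to converge, and then apply Lemma~\ref{crit}. In each case we
begin with facts which use only $\omega\to0$.

\medskip
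{\bf Consider Case I.} After enlarging $R_0$ and reflecting, $\omega>0$ in
$\overline\Omega_0$. The field $\omega\u-\nabla\omega=\nabla^\perp\Phi$ has zero flux
through $S_{R_0}$. So for regular $s<\min_{S_{R_0}}\omega$, identity \eqref{lev} with
$f=1$ reads
\begin{equation}\label{I-flux}
\int_{\{\omega=s\}}|\nabla\omega|\,dl=-s\F .
\end{equation}
Thus $\F<0$, and for small $0<m<M$
\begin{equation}\label{I-log}
\int_{\{m<\omega<M\}}|\nabla\log\omega|^2=|\F|\log(M/m).
\end{equation}

Let $m$ and $M$ be the extreme values of $\omega$ on $A_R$, with $R$ large. For
regular $s\in(m,M)$, some closed curve in $\{\omega=s\}$ meets $A_R$. By the maximum
principle it surrounds the origin, so its part in $A_R'$ has length at least $R/2$.
The coarea formula and \eqref{I-log} give
$R\log(M/m)\le CR\sqrt{\log(M/m)}$. Hence, with $H\ge1$ independent of $R$,
\begin{equation}\label{Har}
\max_{A_R}\omega\le H\min_{A_R}\omega .
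\end{equation}
If $\u$ is bounded, then $\int_{A_R}\omega\le CR$ by Stokes' theorem, and therefore
\begin{equation}\label{I-bd}
\omega=O(1/r),\qquad \mu(s)=O(s^{-2}).
\end{equation}
This proves that \eqref{M} is necessary.

Conversely, assume \eqref{GW} and \eqref{M}, and put $\e(R)=R\max_{S_R}\omega$. By
\eqref{M} and \eqref{Har}, $\e(R)\le CR^{1/3}$. Test the identity
$|\nabla\u|^2=\omega^2-\Delta p$ with a cutoff, and then use the interior estimate for
a solenoidal field with bounded curl. This gives
\begin{equation}\label{I-osc}
\|\nabla\u\|_{L^2(A_R)}+\osc_{A_R}\u\le C\e(R)+o(1).
\end{equation}
In particular $|\u|\le Cr^{1/3}$ and $\|\nabla\u\|_{L^2(\Omega_0\cap B_R)}\le CR^{1/3}$.

Let $\Lambda=(4H)^2$, $r_k=\Lambda^k$ and $\e_k=\e(r_k)$. Call $k$ \emph{steep} if
$\e_{k+1}\le\Lambda^{1/2}\e_k$. Since $\e_k\le C\Lambda^{k/3}$, there are infinitely
many steep indices. For a large steep $k$ put $R=r_k$ and $s=\e_k/(3HR)$. By
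\eqref{Har} and the maximum principle, $\omega\ge3s$ for $r\le R$ and $\omega<s$ for
$r\ge\Lambda R$. Let $G=G_0(\omega/s)$, where $G_0$ is a fixed smooth function equal to
$0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $f=z\cdot\u$ we have
$$\dv(Gf\u)=G|\u|^2+G\,\partial_\theta\omega-G\,z\cdot\nabla p+fG'\Delta\omega,$$
where primes denote derivatives in $\omega$.

Integrate this over $\Omega_0$. The left side gives $O(1)$, and
$G\,\partial_\theta\omega$ gives zero. By \eqref{I-log},
$\int(|G'|^2+|G''|)|\nabla\omega|^2\le C$. Integration by parts therefore yields
\begin{gather*}
\int G\,z\cdot\nabla p=O(1)-\int p\,(2G+z\cdot\nabla G)=o(R^2),\\
\int fG'\Delta\omega=-\int G'\nabla f\cdot\nabla\omega-\int fG''|\nabla\omega|^2
=O(R^{4/3}).
\end{gather*}
Thus $\int_{\Omega_0\cap B_R}|\u|^2=o(R^2)$. Applying Stokes' theorem with a suitable
circle of radius between $R/2$ and $R$, we get
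$\int_{\Omega_0\cap B_{R/2}}\omega=o(R)$. Let $\bar\u(\rho)$ be the mean of $\u$ over
$S_\rho$. By \eqref{Har} and \eqref{I-osc}, $\e_k\to0$ and $\bar\u(r_k)\to0$ along the
steep indices.

For arbitrary $j$, let $k$ be the first steep index with $k\ge j$. Then
$\e_j+\dots+\e_k\le2\e_k$. Also $|\bar\u'(\rho)|\le\max_{S_\rho}\omega$, since
$\bar\u'(\rho)$ is, up to sign, the mean of $\omega\,\mathbf e_\theta$ over $S_\rho$.
Hence $\e_j\to0$ and $|\bar\u(r_j)|\le|\bar\u(r_k)|+C\e_k\to0$. Now \eqref{I-osc} gives
$\u\to0$, which completes Case I.

\medskip
{\bf Consider Case II.} By the maximum principle $\omega$ does not vanish identically
on a circle $S_\rho$, $\rho\ge R_0$. By analyticity, $Z\cap S_\rho$ is finite. Near
each of its points in $\Omega_0$, the set $Z$ is a finite union of $C^1$ arcs passing
through that point \cite{HW}.

Every component of $Z\cap\{r\ge\rho\}$ meets $S_\rho$. Otherwise it would be a locally
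finite graph without end points, and would contain a Jordan curve or a simple curve
with both ends at infinity. On the side of that curve which does not contain $B_\rho$,
the maximum principle would give $\omega\equiv0$. Consequently
\begin{equation}\label{fin}
Z\cap\{r\ge\rho\}\ \text{ has finitely many components for every }\rho\ge R_0 .
\end{equation}

In particular, $Z$ contains a simple piecewise $C^1$ arc $\Gamma$ from $S_{R_0}$ to
infinity. On $\overline\Omega_0\setminus\Gamma$ the polar angle $\theta$ has a
continuous branch, which is bounded on bounded sets. There we fix the stream function
$$\psi=\psi_0+\frac{\F}{2\pi}\,\theta,$$
where $\psi_0$ is smooth and single-valued in $\overline\Omega_0$. Amick's function
$\gamma=\Phi-\psi\omega$, defined to be $\Phi$ on $Z$, is continuous in
$\overline\Omega_0$. Let $\gamma_*$ and $\gamma^*$ be its lower and upper limits at
infinity.

\begin{lem}\label{gam}
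In Case II the following hold.
\begin{itemize}
\item[\rm(i)] The function $\gamma$ is bounded, and for all $\rho\ge R_0$
$$\min_{Z\cap S_\rho}\Phi\le\gamma_*\le\gamma^*\le\max_{Z\cap S_\rho}\Phi .$$
\item[\rm(ii)] The functions $\Phi$ and $\psi\omega$ are bounded from above.
\item[\rm(iii)] If $\gamma_*<\gamma^*$, there is a nondegenerate compact interval
$I\subset(\gamma_*,\gamma^*)$ such that, for all large $\rho$, $\Phi$ takes no value in
$I$ on $Z\cap\{r\ge\rho\}$. This set has an unbounded component on which $\Phi$ lies
above $I$, and one on which $\Phi$ lies below $I$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A regular level set $\{\omega=s\}$, $s\ne0$, is compact. It contains no closed
curve: such a curve misses $\Gamma$, so it bounds a domain in $\Omega_0$, where
$\omega$ would be constant. Hence the level set consists of arcs with both ends on
$S_{R_0}$. Along them $\gamma$ is monotone, because
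$\nabla\gamma=\nabla^\perp\omega-\psi\nabla\omega$.

So if $\omega(z)=s$ and $|z|>\rho$, then $\gamma(z)$ lies between two values of
$\gamma$ on $S_\rho\cap\{\omega=s\}$. Such points $z$ are dense, and the choice
$\rho=R_0$ shows that $\gamma$ is bounded. As $z\to\infty$ we have $s\to0$, and the
sets $S_\rho\cap\{\omega=s\}$ accumulate only on $Z\cap S_\rho$. This gives the
inequalities.

(ii) For $0<s<1$ we have $L(\Phi-s\psi)=\omega(\omega-s)>0$ in the bounded set
$\{\omega>s\}$. The function $\Phi-s\psi$ equals $\gamma$ on $\{\omega=s\}$ and is
bounded on $S_{R_0}$ uniformly in $s$. Hence $\Phi-s\psi\le C$ in $\{\omega>s\}$.
Letting $s\to0$ at a fixed point gives $\Phi\le C$ where $\omega>0$. By reflection and
continuity the same holds everywhere. Finally, $\psi\omega=\Phi-\gamma$.

(iii) On $Z$ we have $|\nabla\Phi|=|\nabla\omega|$. By \eqref{fin} and \eqref{ens},
$\Phi(Z\cap\{r\ge\rho\})$ is a finite union of intervals whose total length tends to
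zero as $\rho\to\infty$. This gives $I$. The last assertion follows from (i) and
\eqref{fin}.
\end{proof}

We can now prove that \eqref{M} is necessary. For regular $s\to0$, identity
\eqref{lev} with $f=\psi$ gives
\begin{equation}\label{nec}
2s^3\meas\{\omega>2s\}\le s\int_{\{\omega>s\}}(\omega-s)\omega
\le Cs+C\sup_{\{\omega=s\}}(\psi\omega)_+ .
\end{equation}
The right side is always bounded, by Lemma~\ref{gam}(ii). If $\u$ and $p$ converge,
then $\gamma$ and $\Phi$ have the same limit by Lemma~\ref{gam}(i), so
$\psi\omega\to0$. Since $\psi$ is bounded on bounded sets, the right side of
\eqref{nec} then tends to zero. The same applies to $-\omega$, and \eqref{M} follows.

For sufficiency we need three lemmas. Define the decreasing function
$$\lambda(s)=\Bigl(\frac1s+\frac1s\int_{\{|\omega|>s\}}|\omega|\Bigr)^{1/3}.$$
Since $\omega$ is bounded, \eqref{M} implies
\begin{equation}\label{M2}
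\lambda(s)=o(1/s),\qquad \int_{\{|\omega|>s\}}\omega^2=o(1/s)\qquad\text{as }s\to0 .
\end{equation}

\begin{lem}\label{eddy}
In Case II, let $\u$ be bounded. There is $K$ with the following property. Suppose
that $0<s=|\omega(z_0)|\le1$ and $K\lambda(s/4)\le a<|\psi(z_0)|$. Let $E$ be the
component of $\{\omega\ne0,\ |\psi|>a\}$ containing $z_0$. Then
\begin{equation}\label{ed}
s/4\le|\omega|\le4s\quad\text{in }E .
\end{equation}
Moreover, $\overline E$ is a compact subset of $\Omega_0\setminus Z$, $|\psi|=a$ on
$\partial E$, $\psi\omega<0$ in $E$, and $E$ is simply connected.
\end{lem}

\begin{proof}
Let $\omega(z_0)>0$. Since $\lambda(s/4)\ge1$, we may take $K$ so large that
$|\psi|<a/2$ on $S_{R_0}$. If \eqref{ed} fails, then for $t=s/4$ or $t=2s$ the set $E$
meets both $\{\omega<t\}$ and $\{\omega>2t\}$. Every component of these two sets
reaches $S_{R_0}$: the bounded ones by the maximum principle, and the unbounded one
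because it contains $\Gamma$. Hence there is a simple polygonal cross-cut of
$\Omega_0$, contained in $\{\omega<t\}\cup E\cup\{\omega>2t\}$, which joins a point of
$S_{R_0}$ where $\omega<t$ to one where $\omega>2t$. Let $D$ be the bounded part of
$\Omega_0$ that it cuts off.

Choose smooth cutoffs $\eta(\psi)$ and $k(\omega)$, obtained from fixed ones by
scaling, such that $\eta=0$ for $|\psi|\le a/2$, $\eta=1$ for $|\psi|\ge a$, $k=0$ for
$\omega\le t$, and $k=1$ for $\omega\ge2t$. Then $\eta\,dk=dk$ along the cross-cut and
$\eta=0$ on $S_{R_0}$. By Stokes' theorem and \eqref{id},
$$1=\Bigl|\oint_{\partial D}\eta\,dk\Bigr|
=\Bigl|\int_D\eta'k'\,\u\cdot\nabla\omega\Bigr|
=\Bigl|\int_D\eta'k'\,\Delta\omega\Bigr| .$$
Put $T=\{t<\omega<2t,\ |\psi|>a/2\}$ and $J=\int_T|\nabla\omega|^2$. Since $\eta'k'=0$
on $\partial D$, integration by parts gives
\begin{equation}\label{ed2}
1\le\frac{CJ}{at^2}+\frac{C\,(J\meas T)^{1/2}}{a^2t}.
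\end{equation}

Clearly $\meas T\le\lambda(t)^3$. For $f=\psi^2$, Lemma~\ref{gam}(ii) gives
$\Delta f+\u\cdot\nabla f=2|\u|^2+2\psi\omega\le C$. So by \eqref{lev},
$$\int_{\{\omega=\tau\}}\psi^2|\nabla\omega|\,dl\le Ct\lambda(t)^3
\qquad\text{for regular }\tau\in(t,2t).$$
By the coarea formula, $J\le Ct^2\lambda(t)^3/a^2$. Now \eqref{ed2} yields
$a^3\le C\lambda(t)^3\le C\lambda(s/4)^3$, which is false for large $K$. This proves
\eqref{ed}.

It follows that $\overline E$ is compact in $\Omega_0\setminus Z$ and that $|\psi|=a$
on $\partial E$. As $\Delta\psi>0$ in $E$, we must have $\psi<-a$ there. A Jordan curve
in $E$ misses $\Gamma$, so its interior lies in $\Omega_0$. In that interior the
maximum principle gives first $\omega>0$ and then $\psi<-a$. Hence $E$ is simply
connected.
\end{proof}

For the rest of the proof assume \eqref{GW} and \eqref{M}. Since
$|\u|^2=2(\Phi-p)$, Lemma~\ref{gam}(ii) shows that $\u$ and $\Phi$ are bounded.

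\begin{lem}\label{noeddy}
Under these assumptions, $\psi\omega\to0$ at infinity.
\end{lem}

\begin{proof}
Suppose that $|\psi\omega|(z_k)\ge4\delta>0$ with $z_k\to\infty$ and, say,
$s_k=\omega(z_k)>0$. Put $a_k=\delta/s_k$ and $\ell_k=a_k/(2U)$. By \eqref{M2},
Lemma~\ref{eddy} applies with $a=a_k$ for large $k$ and gives domains $E_k$. They tend
to infinity, because $a_k\to\infty$.

\emph{Step 1: deep inside $E_k$ the flow is locally almost parallel.} Take any
$\xi_k\in E_k$ with $\psi(\xi_k)\le-2a_k$. Then $B(\xi_k,2\ell_k)\subset E_k$. The
fields $\v_k(x)=\u(\xi_k+\ell_kx)$ are bounded and solenoidal in $B_2$, with vorticity
between $\delta/(8U)$ and $2\delta/U$. A subsequence converges weakly in
$W^{1,4}(B_{3/2})$, and uniformly, to a field $\v$ with positive vorticity. Since
$p\to0$ and $\ell_k\to\infty$, we have $(\v\cdot\nabla)\v=0$ and $\dv\v=0$.

Where $\v\ne0$, the first equation says that the length and the direction of $\v$ have
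zero derivative along $\v$. The second then says that the direction also has zero
derivative across $\v$. So each component of $\{\v\neq0\}$ is a union of parallel
chords of $B_{3/2}$, on each of which $\v$ is constant. Across the chords $|\v|$ is
strictly monotone, since the vorticity is positive. Hence a component cannot be
bounded by two chords, and is either the whole disk or a circular segment.

The set $\{\v=0\}$ is therefore convex. It has measure zero, because $\nabla\v=0$
almost everywhere on it. So it is empty or a single chord. Thus $\v$ is parallel to
one fixed direction throughout $B_{3/2}$, and $\v\ne0$ almost everywhere.

\emph{Step 2: a closed streamline on which the speed is bounded below.} Apply Step 1
with $\xi_k=z_k$ and pass to a subsequence. There are $b>0$ and segments in
$B(z_k,\ell_k)$ on which $|\u|\ge2b$ and $\psi$ runs through an interval of length at
least $c/s_k$. On these segments $\psi\le-3a_k$. By the coarea formula, \eqref{id},
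\eqref{ens} and \eqref{M},
$$\int_\R dt\int_{E_k\cap\{\psi=t\}}|d\Phi|=\int_{E_k}|\u\cdot\nabla\Phi|
\le U\int_{E_k}|\nabla\omega|\le C\bigl(s_k\,\mu(s_k/5)\bigr)^{1/2}=o(1/s_k).$$
So some regular closed streamline $\mathcal C_k\subset E_k$ meets the segment and has
$\osc_{\mathcal C_k}\Phi\to0$. Since $p\to0$, we have $|\u|\ge b$ on $\mathcal C_k$ for
large $k$. The closed region $D_k$ bounded by $\mathcal C_k$ lies in $E_k$, and
$\psi\le-3a_k$ there by subharmonicity.

\emph{Step 3: a winding number.} Put $w=u_1-iu_2$ and
$Y_k(\xi)=\int_{B_1}w^2(\xi+\ell_kx)\,dx$. Step 1, applied to arbitrary sequences
$\xi_k\in D_k$, shows that for large $k$
$$Y_k\ne0\ \text{ in }D_k,\qquad
\operatorname{Re}\bigl(Y_k\,\overline{w}^{\,2}\bigr)>0\ \text{ on }\mathcal C_k .$$
Hence $w^2$ has winding number zero along $\mathcal C_k$. But $\u$ is a nonvanishing
tangent field of this Jordan curve, so the winding number is $-2$. This contradiction
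proves the lemma.
\end{proof}

\begin{lem}\label{mix}
Under the same assumptions, $\gamma_*=\gamma^*$.
\end{lem}

\begin{proof}
Suppose that $\gamma_*<\gamma^*$. We construct coordinates of von Mises type in a
layer across which $\Phi$ changes, and show that the layer carries more vorticity than
\eqref{M2} allows.

By Lemma~\ref{noeddy}, $\gamma_*=\liminf\Phi\ge0$. Take $I$ from Lemma~\ref{gam}(iii),
fix an open interval $I_0$ whose closure lies in the interior of $I$, and put
$$W=\{r>\rho,\ \Phi\in I_0\}.$$
The radius $\rho$ will be increased finitely many times. In $W$ we have $|\u|\ge b>0$,
because $p\to0$. By \eqref{pt1} the disks $B(z,|z|^{1/4})$, $z\in W$, miss $Z$. So
\eqref{pt2} holds in $W$.

Put $\sigma=\sgn\omega$ and $\n=\sigma\nabla\psi/|\u|^2$. We call the integral curves
of $\n$ in $W$ \emph{transversals}. Their parameter $y$ equals $\sigma\psi$ up to a
constant. By \eqref{id} and \eqref{pt2}, in $W$ we have
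\begin{equation}\label{n1}
\tfrac12|\omega|-r^{-3}\le\n\cdot\nabla\Phi\le2|\omega|+r^{-3},\qquad
|\nabla\Phi|\le C(|\omega|+r^{-3}).
\end{equation}
Also $\sigma\,\n\cdot\nabla\psi_0\ge\frac12$ and $|\psi_0|\le Cr$. Hence along every
transversal
\begin{equation}\label{n2}
\int r^{-3}\,dy\le C\rho^{-2},\qquad \int|\omega|\,dy\le C,
\end{equation}
where the second bound follows from the first and \eqref{n1}.

\emph{Step 1: asymptotic values.} Suppose that a transversal is defined on a
half-line. Then it tends to infinity, and $\Phi$ has a limit along it by \eqref{n1} and
\eqref{n2}. We call this limit an asymptotic value. We claim that $I_0$ contains only
finitely many of them.

Let $z$ be a far point of a transversal with asymptotic value in $I_0$. Since
$|\n|\le1/b$, we have $|\psi(z)|\ge b|z|/2$. Follow a radius of the disk
$B(z,b|z|/(4U))$ from its centre. As long as it stays in $W$, we have
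$|\psi|\ge b|z|/4$ on it, and so $|\nabla\Phi|=o(1/|z|)$ by Lemma~\ref{noeddy} and
\eqref{n1}. Hence the radius does stay in $W$, and the oscillation of $\Phi$ on the
disk tends to zero. For any finite set of distinct asymptotic values, the
corresponding disks centred on one large circle are therefore disjoint. This bounds
the number of values and proves the claim.

Fix an interval $I_1=[\Phi_0-4d,\Phi_0+4d]\subset I_0$, $d>0$, free of asymptotic
values.

\emph{Step 2: a central curve.} Put
$\widetilde\Phi=\Phi+\frac d2\,\sigma\arctan\psi_0$, so that
$|\widetilde\Phi-\Phi|<d$. Since $(1+\psi_0^2)^{-1}\ge cr^{-2}$ and
$\u\cdot\nabla\psi_0=O(1/r)$, estimates \eqref{n1} and \eqref{pt2} give in $W$
\begin{equation}\label{n3}
\n\cdot\nabla\widetilde\Phi\ge c\Bigl(|\omega|+\frac1{1+\psi_0^2}\Bigr),\qquad
\frac{|\u\cdot\nabla\widetilde\Phi|}{\n\cdot\nabla\widetilde\Phi}\to0
\quad\text{as }r\to\infty .
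\end{equation}
Thus $\{r>\rho,\ \widetilde\Phi=\Phi_0\}$ is a smooth one-dimensional manifold,
contained in $W$ and closed in $\{r>\rho\}$. The sign of $\widetilde\Phi-\Phi_0$ changes
across it and is locally constant elsewhere.

This manifold contains a curve going to infinity. If not, its part outside a generic
circle would consist of finitely many compact arcs and a locally finite family of
closed curves. The two unbounded sets in Lemma~\ref{gam}(iii) would lie outside each of
the closed curves. A generic distant path joining these sets would then cross the
manifold an even number of times, although $\widetilde\Phi-\Phi_0$ has opposite signs
at its ends.

Let $\Sigma(t)$, $t\ge0$, be such a curve, parametrized by length. By \eqref{n3} we may
assume that $|\u\cdot\Sigma'|\ge b/2$.

\emph{Step 3: coordinates.} Let $y\mapsto X(t,y)$ be the maximal transversal with
$X(t,0)=\Sigma(t)$. The map $X$ is injective, since $\widetilde\Phi$ increases strictly
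along transversals. Put $j=\u\cdot X_t$. As $\u\cdot X_y=0$,
$$\partial_yj=-\omega\det(X_y,X_t)=\frac{|\omega|}{|\u|^2}\,j .$$
By \eqref{n2}, $c\le|j|\le C$. Also $\nabla\psi\cdot X_t$ is independent of $y$. Hence
\begin{equation}\label{n4}
|X_t|+|X_y|\le C,\qquad c\le|\det\nabla X|\le C .
\end{equation}

We claim that for all large $t$ the transversal through $\Sigma(t)$ reaches both levels
$\widetilde\Phi=\Phi_0\pm3d$. Until it does so, $\Phi\in I_1$ on it. By Step 1, the only
alternative is that it first reaches $S_{\rho+2}$, say at $y=y_1$. By \eqref{pt1}, the
unit neighbourhood of the arc up to that point lies in $W$. By \eqref{n4}, $X$ is then
defined on a square of fixed size centred at $(t,y_1)$ and maps it into $B_{\rho+3}$.
The image has area bounded below. Since $X$ is injective, this can happen only for a
bounded set of $t$, which proves the claim.

For $t\ge t_0$, let $\ell_t$ be the arc of the transversal between these two levels.
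By \eqref{n3} its ends depend smoothly on $t$. Put
$$Q_T=\bigcup_{t_0\le t\le T}\ell_t,\qquad \mathcal D(T)=\int_{Q_T}\omega^2 .$$

\emph{Step 4: growth of $\mathcal D$.} Take a smooth function $g\ge0$, supported in
$(\Phi_0-2d,\Phi_0+2d)$ and equal to $1$ on $[\Phi_0-d,\Phi_0+d]$. Let
$m(t)=\int_{\ell_t}g(\Phi)\,dy$. This is the flux of $g(\Phi)\u$ through $\ell_t$, and
$g(\Phi)$ vanishes near the ends of $\ell_t$. We have
$$|Lg(\Phi)|=\bigl|g''|\nabla\Phi|^2+g'\omega^2\bigr|\le C(\omega^2+r^{-6}).$$
Also $\int_{\ell_t}|\nabla g(\Phi)|\,dl\le C$, by \eqref{n1} and \eqref{n2}. The
divergence theorem in $Q_T$ gives
\begin{equation}\label{n5}
m(T)\le C\bigl(1+\mathcal D(T)\bigr).
\end{equation}

On some subarc of $\ell_T$ the function $\Phi$ passes from $\Phi_0-d$ to $\Phi_0+d$
while $g(\Phi)=1$. By \eqref{n1} and \eqref{n2}, $\int|\omega|\,dy\ge d/2$ on this
subarc. The Cauchy--Schwarz inequality, \eqref{n4} and \eqref{n5} yield
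$$\frac{d^2}4\le m(T)\int_{\ell_T}\omega^2\,dy
\le C\bigl(1+\mathcal D(T)\bigr)\mathcal D'(T).$$
So $\mathcal D(T)\ge c_1\sqrt T$ for large $T$. On the other hand,
$\int_{Q_T}|\omega|\le C_1T$ by \eqref{n2} and \eqref{n4}. For small $s$ choose
$\sqrt T=c_1/(2C_1s)$. Then
$$\int_{\{|\omega|>s\}}\omega^2\ge c_1\sqrt T-C_1sT=\frac{c_1^2}{4C_1s},$$
which contradicts \eqref{M2}.
\end{proof}

By Lemmas \ref{noeddy} and \ref{mix}, $\Phi=\gamma+\psi\omega$ has a finite limit.
Lemma~\ref{crit} now shows that $\u$ converges, and Theorem~\ref{T2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Under (i), $\omega\to0$ by the results of \cite{GW,KTW} quoted in the Introduction.
So $\omega\in L^3$, which implies \eqref{M}.

Assume (ii). In Case I, \eqref{Har} gives $\omega=o(r^{-3/4})$, and \eqref{M} follows.
In Case II, $\u$ and $\Phi$ are bounded by Lemma~\ref{gam}(ii). By \eqref{pt1},
$\{|\omega|>s\}\subset B_{C/s^2}$. Chebyshev's inequality then gives
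$s^2\mu(s)=o(1/s)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Since $\u$ is bounded, interior estimates show that $\omega$ is uniformly continuous.
As $\omega\in L^q$, it tends to zero. Moreover, \eqref{M} holds and
$\lambda(s)\le Cs^{-q/3}$ for $s\le1$.

Suppose that Case I holds, and let $A(s)=\pi R_0^2+\mu(s)$. For almost all small $s$,
the isoperimetric inequality, the Cauchy--Schwarz inequality and \eqref{I-flux} give
$$4\pi A(s)\le\int_{\{\omega=s\}}|\nabla\omega|\,dl
\int_{\{\omega=s\}}\frac{dl}{|\nabla\omega|}=-|\F|\,sA'(s).$$
Hence $A(s)\ge cs^{-4\pi/|\F|}$. Comparison with \eqref{I-bd} gives $\F\le-2\pi$,
contrary to the hypothesis. So we are in Case II.

Suppose first that $|\psi\omega|(z_k)\ge4\delta>0$ with $z_k\to\infty$, and put
$s_k=|\omega(z_k)|$. Apply Lemma~\ref{eddy} with a regular value
$a\in(\delta/s_k,2\delta/s_k)$ of $|\psi|$. We obtain Jordan domains $E_k$, bounded by
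closed streamlines and tending to infinity. Each contains an extremum of $\psi$, that
is, a zero of $\u$. Each also contains the disk $B(z_k,\delta/(Us_k))$, on which
$\omega$ has one sign and $|\omega|\ge s_k/4$. So $\int_{E_k}\omega^2\ge c$, and by
Stokes' theorem the oscillation of $\u$ on this disk is at least $c$. Thus $\u$ has no
limit, and by Theorem~\ref{T2} neither has $p$. This is alternative (b).

Now suppose that $\psi\omega\to0$. By Lemma~\ref{crit}, alternative (a) will follow if
$\gamma_*=\gamma^*$. Assume that $\gamma_*<\gamma^*$, and write the interval of
Lemma~\ref{gam}(iii) as $I=[\Phi_0-4d,\Phi_0+4d]$. We have no lower bound on the speed,
so the proof of Lemma~\ref{mix} does not apply. We use the power bound on $\lambda$
instead.

Put $s_j=2^{-j}$ and $a_j=K\lambda(s_j/8)$. Since $q<3$, we have $\sum s_ja_j<\infty$.
Let $\mathcal E_j$ be the union of those components of $\{\omega\ne0,\ |\psi|>a_j\}$
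which contain a point with $s_j/2<|\omega|\le s_j$. By Lemma~\ref{eddy},
$|\omega|\ge s_j/8$ on $\mathcal E_j$. On $\{\omega\ne0\}$ define
$$\psi_j=\begin{cases}\psi&\text{in }\mathcal E_j,\\
\max\bigl(-a_j,\min(\psi,a_j)\bigr)&\text{elsewhere},\end{cases}
\qquad \Theta=\sum_{j\ge n}s_j\psi_j .$$
These functions are locally Lipschitz. Almost everywhere $\nabla\psi_j$ equals $0$ or
$\nabla\psi$, and it equals $\nabla\psi$ where $s_j/2<|\omega|\le s_j$. Hence on
$\{0<|\omega|\le s_n\}$
$$\nabla\Theta\cdot\nabla\psi\ge|\omega|\,|\u|^2,\qquad
|\Theta|\le\sum_{j\ge n}s_ja_j+16|\psi\omega| .$$

Given $N>1$, choose $n$ so that $N|\Theta|\le d$ for large $r$. For such $r$ put, with
$\sigma=\sgn\omega$,
$$\varphi=\bigl(3d-|\Phi-\Phi_0|+N\sigma\Theta\bigr)_+ .$$
This function vanishes where $\Phi\notin I$, hence near $Z$, and we extend it by zero
to $Z$. It satisfies $\varphi\le4d$, and $\varphi\ge d$ on $M=\{|\Phi-\Phi_0|<d\}$.
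By \eqref{id},
$$\dv(\sigma\varphi\nabla\psi)\ge\varphi|\omega|
+(N-1)|\omega|\,|\u|^2\,\mathbf 1_{\{\varphi>0\}}-|\u|\,|\nabla\omega| .$$
Test this with a cutoff supported in $A_R'$ and equal to $1$ on $A_R$, and recall that
$\nabla\omega\in L^2$. For large $R$ we obtain
$$2\sqrt{d(N-1)}\int_{A_R\cap M}|\omega|\,|\u|
\le\int_{A_R\cap M}|\omega|\bigl(d+(N-1)|\u|^2\bigr)\le CR,$$
with $C$ independent of $N$. By Lemma~\ref{gam}(i), $\Phi$ takes all values in $I$ on
every circle. Therefore
$$2dR\le\int_{A_R\cap M}|\nabla\Phi|
\le\int_{A_R\cap M}|\omega|\,|\u|+\int_{A_R}|\nabla\omega|
\le\frac{CR}{\sqrt{d(N-1)}}+o(R).$$
This is impossible for large $N$, and Theorem~\ref{T3} is proved. \qed

\section{Appendix}

Here we prove Lemma~\ref{point} by Bernstein's method. Estimate \eqref{pt2} is a
variant of the gradient estimates for positive solutions of the heat equation due to
Hamilton and to Souplet and Zhang \cite{SZ}. Fix $z_0$ with $R=|z_0|$ large.

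\begin{proof}[Proof of \eqref{pt1}]
Let $\eta$ be a cutoff supported in $B=B(z_0,R/2)$, with $0\le\eta\le1$, $\eta(z_0)=1$
and $|\nabla\eta|+|L\eta|\le C/R$. Consider a maximum point of
$Q=\eta\omega+R^{-1/2}\Phi$ in $\overline B$. If $\eta\omega>0$ there, the point is
interior, and $\nabla Q=0$ reads
$$\eta\nabla\omega+R^{-1/2}\nabla^\perp\omega
=-\omega\bigl(\nabla\eta+R^{-1/2}\nabla\psi\bigr).$$
The two terms on the left are orthogonal, so $|\nabla\omega|\le C\omega$. At this point
$$0\ge LQ=\omega L\eta+2\nabla\eta\cdot\nabla\omega+R^{-1/2}\omega^2
\ge R^{-1/2}\omega^2-C\omega/R,$$
whence $\omega\le CR^{-1/2}$. In all cases $\max Q\le CR^{-1/2}$, and so
$\omega(z_0)\le CR^{-1/2}$. The lower bound follows by reflection.

Interior estimates for $L\omega=0$ on unit disks give the same bound for
$\nabla\omega$, and hence for $\nabla\Phi$ and $\Delta\u=\nabla^\perp\omega$. Finally,
$$|\nabla\u(z_0)|\le C\Bigl(\frac U\rho+\rho\sup_{B(z_0,\rho)}|\Delta\u|\Bigr),$$
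and we take $\rho=R^{1/4}$.
\end{proof}

\begin{proof}[Proof of \eqref{pt2}]
We may assume that $0<\omega\le1$ in $B=B(z_0,R^{1/4})$. Put $v=\omega^{1/32}$ and
$P=|\nabla v|^2$. Then $Lv=-31P/v$, and differentiation gives
$$LP\ge62\,\frac{P^2}{v^2}-62\,\frac{\nabla v\cdot\nabla P}{v}-2|\nabla\u|\,P .$$
Let $\zeta$ be a standard cutoff supported in $B$ with $\zeta(z_0)=1$. At a positive
maximum of $\zeta^2P$ we have $\nabla P=-2P\nabla\zeta/\zeta$. There, by \eqref{pt1},
$$0\ge\frac{L(\zeta^2P)}P\ge62\,\frac{\zeta^2P}{v^2}
-124\,|\nabla\zeta|\,\frac{\zeta\sqrt P}v-CR^{-1/4}.$$
Since $|\nabla\zeta|\le CR^{-1/4}$ and $v\le1$, it follows that
$\max\zeta^2P\le CR^{-1/4}$. Thus at $z_0$
$$|\nabla\omega|\le CR^{-1/8}\omega^{31/32}
\le CR^{-1/8}R^{3/32}\bigl(\omega+R^{-3}\bigr),$$
which is \eqref{pt2}.
\end{proof}

\end{document}
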